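\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{Large-Capacity $1$-$B$ Knapsack Secretary is\\ $0.3576$-Competitive but not $0.3631$-Competitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm for the knapsack secretary problem is $0.3631$-competitive. The best previous impossibility result, due to Garbea, Patel, and Pountourakis (2026), was $0.36437$. Like theirs, our bound holds for cardinal algorithms on $1$-$B$ instances, in which every item has size $1$ or fills the whole capacity $B$. We then show that the new bound is within $0.0055$ of optimal for this problem when $B$ is large: we give an algorithm that is $0.3576$-competitive on all $1$-$B$ instances once $B$ exceeds an absolute constant. The best previous guarantee in this regime was $1/(e+1)\approx0.2689$, which is optimal among ordinal algorithms. Both proofs are analytic.
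\end{abstract}

\section{Introduction}

In the secretary problem, candidates arrive in uniformly random order, and a decision maker who cannot recall rejected candidates tries to select the best one. The optimal success probability tends to $1/e$~\cite{Dyn63}. In the knapsack secretary problem~\cite{BIKK07}, the candidates are items with values and sizes, and any set of items that fits in a knapsack may be selected.

Two recent papers showed that the knapsack constraint makes the problem strictly harder. Garbea, Patel, and Pountourakis~\cite{GPP26} proved that the optimal competitive ratio is at most $0.36437$. Independently, Balkanski, Chatzitheodorou, Fotakis, and Tolias~\cite{BCFT26} proved a weaker bound, also below $1/e$. Both use $1$-$B$ instances with large $B$. On such instances the best known algorithm, due to Abels, Ladewig, Schewior, and Stinzend\"orfer~\cite{ALSS22}, has ratio $1/(e+1)-o(1)$, and no ordinal algorithm does better. This left open whether the optimal ratio is close to $1/e$ or close to $1/(e+1)$.

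In this paper, we strengthen the impossibility result and nearly match it. Let $\rho_B$ be the optimal competitive ratio for $1$-$B$ instances. We prove that, for all sufficiently large $B$,
\[
0.3576<\rho_B<0.3631<\frac1e-0.0047 .
\]
The interval known to contain $\rho_B$ thus shrinks from a width of about $0.095$ to $0.0055$. We do not determine the exact constant. For arbitrary item sizes we improve only the impossibility result.

\subsection{A stronger impossibility result}

\paragraph{A stopping game.}
We use the hard family of~\cite{GPP26,BCFT26}. It has an unknown number $N$ of large items with widely separated values, and all other items are identical and small. If $N\ge1$, the algorithm must select the best large item. If $N=0$, it must start taking small items early. A Ramsey argument reduces this to an ordinal game in continuous time.

\paragraph{The prior.}
In the limit, the prior on $N$ used in~\cite{GPP26} is geometric with extra mass at $0$. Its best response uses the same time threshold for every large item. That response is unbalanced: it succeeds with probability about $0.323$ when $N=1$ and about $0.385$ when $N=2$. We therefore add mass at $N=1$ and remove the case $N=2$ entirely. The best response now depends on the number of large items seen. However, the dynamic program keeps its geometric form from the third large item on, and we can solve it in closed form.

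\subsection{A nearly matching algorithm}

At each arrival after a time $c$, our algorithm names one of the items seen so far as the \emph{leader}. It accepts the first item that is the leader when it arrives. If this item is small, it goes on to collect the good small items that remain. The first acceptance has density about $c/t^2$ at time $t$. So a dominant large item is selected with probability $c\ln(1/c)$, and a large set of comparable small items yields the fraction $1-c-c\ln(1/c)$. The two quantities are equal for $c\approx0.2847$, where they exceed $0.3576$.

The difficulty lies between these extremes, where the algorithm cannot tell whether the small items are worth more than the best large item. We choose between the two types at random, with a probability that makes the cost of an estimation error quadratic. The resulting guarantee is concave in the small values. It therefore suffices to check it when these values are all $0$ or $1$.

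\section{Related Work}

\paragraph{Knapsack secretary.}
For arbitrary sizes, the ratio $1/(10e)$ of~\cite{BIKK07} was improved in~\cite{KRTV14,AKL21,KK25}, and most recently to $0.178$ in~\cite{BCFT26}. For $1$-$B$ instances, the ratio $1/e$ is attainable when $B=2$~\cite{ALSS22}, and $1/5.10$ is attainable for every $B$~\cite{GPP26}. In contrast to knapsacks, all matroids admit a constant ratio~\cite{Sin26}, and in fact the ratio $1/e$~\cite{Hua26}.

\paragraph{Ordinal reductions and unknown numbers of candidates.}
Our use of Ramsey's theorem follows~\cite{CDFS19,EFGT22,GPP26}. Best-choice problems with an unknown number of candidates, and the special role of geometric priors in them, are studied in~\cite{Bru84,BS90}. Our upper bound is a weak duality argument in the tradition of~\cite{BJS14}. A finite linear program for the same family of instances appears in~\cite{BCFT26}.

\paragraph{Position of this work.}
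On the impossibility side, the instances and the idea of the reduction are from earlier work, and the prior and its analysis are new. On the algorithmic side, Lemma~\ref{lem:entry} adapts the backward analysis of~\cite{KRTV13}, and our last phase is a single-reference rule as in~\cite{AL21}. The number $0.35766\ldots$ also occurs in~\cite{ALSS22}, as a limit on one particular algorithm for $B=2$. The randomized choice of leader and its analysis are, to our knowledge, new.

\section{Preliminaries}

\subsection{Knapsack Secretary Problem}

The knapsack has integer capacity $B\ge2$. Each item has a nonnegative value and is either \emph{small} (size $1$) or \emph{large} (size $B$). The algorithm knows $B$ and the number $n$ of items. It sees sizes and values in uniformly random order and decides irrevocably on each item. It is \emph{$\rho$-competitive} if $\E[v(\ALG)]\ge\rho\cdot v(\OPT)$ on every instance, and $\rho_B$ is the supremum of such $\rho$. By drawing and sorting $n$ uniform numbers in advance, an algorithm may assume that the items have independent uniform arrival times in $[0,1]$.

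\subsection{The Stopping Game}

An unknown number $N\ge0$ of strictly ranked candidates arrive at independent uniform times in $[0,1]$. The player sees only arrival times and relative ranks. A candidate is a \emph{record} if it beats all earlier ones. The player may end the game by selecting a candidate as it arrives, or by quitting at any time. Fix a randomized strategy. For $N\ge1$, let $P_N$ be the probability that it selects the best candidate. Let $P_0=\E[1-\tau]$, where $\tau$ is the quitting time when $N=0$, and $\tau=1$ if the player never quits.

\section{Improved impossibility result}

We first turn a competitive algorithm into a strategy for the stopping game. We then bound a weighted average of the payoffs $P_N$ of any strategy.

\subsection{Instance Construction}

Let $\mathcal H=\{B,B^2,B^3,\dots\}$. For $V\subseteq\mathcal H$ with $|V|=N\le B$, the instance $I(V)$ has $n=B$ items: one large item for each value in $V$, and $B-N$ small items of value $1/B$. If $N=0$, the optimum is $1$. If $N\ge1$, the optimum is $\max V$, and every other packing has value at most $(\max V)/B$.

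\subsection{Reduction from Cardinal to Ordinal}

\begin{lemma}\label{lem:reduction}
If some algorithm is $\rho$-competitive on all instances $I(V)$, then some strategy has $P_N\ge\rho-(N^2+2)/B$ for every $N\ge0$.
\end{lemma}

\begin{proof}
For $N\ge1$, the algorithm accepts the best large item with probability at least $\rho-1/B$. For $N=0$, let $j$ be the position of its first accepted item, with $j=B+1$ if there is none. Then $\E[(B-j+1)/B]\ge\rho$. Both statements concern only the first acceptance. Its distribution is determined by the probabilities $d(h)$ of accepting the last item of a history $h$, given that all earlier items were rejected.

The \emph{pattern} of $h$ is obtained by replacing the large values by their ranks within $h$. There are finitely many patterns, and $h$ is determined by its pattern and its set of large values. For each $k\le B$, color every $k$-subset of $\mathcal H$ by the vector of numbers $\lfloor B^2d(h)\rfloor$, indexed by the patterns with $k$ large items. Applying the infinite Ramsey theorem for $k=1,\dots,B$ in turn gives an infinite set $\mathcal H'\subseteq\mathcal H$ that is monochromatic for every $k$. On histories with large values in $\mathcal H'$, the rule $\bar d=\lfloor B^2d\rfloor/B^2$ depends only on the pattern. The rules $d$ and $\bar d$ can be coupled to have the same first acceptance with probability at least $1-1/B$. Hence $\bar d$ has payoff at least $\rho-2/B$ for $1\le N\le B$, and at least $\rho-1/B$ for $N=0$.

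To play the game, cut $[0,1]$ into $B$ equal cells. When a candidate arrives in cell $j$, present it to $\bar d$ as a large item in position $j$. If cell $j$ stays empty, present a small item at time $j/B$. Select the candidate if $\bar d$ accepts a large item, and quit if it accepts a small one. If a second candidate arrives in some cell, do nothing further.

For $1\le N\le B$, two candidates share a cell with probability at most $N^2/B$. Conditioned on this not happening, the pattern is that of a uniformly random order. For $N=0$, the payoff is $1-j/B$ in place of $(B-j+1)/B$, a loss of at most $1/B$. For $N>B$, the claimed bound is negative.
\end{proof}

\subsection{Defining the Dynamic Program}

Let $p=1/11$ and $q=10/11$, and measure time by $u=p+qt\in[p,1]$. For constants $\lambda,\beta>0$ to be chosen later, define the weights
\[
\mu_0=q\beta,\qquad \mu_1=q\lambda,\qquad \mu_2=0,\qquad \mu_N=q^N\quad(N\ge3).
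\]
The weighted reward for selecting the $k$-th candidate, if it is a record arriving at time $u$, is
\[
R_k(u)=k\sum_{N\ge k}\frac{\mu_N}{q^N}\,\frac{(N-1)!}{(N-k)!}\,(1-u)^{N-k}.
\]
Since $\sum_{N\ge k}\frac{(N-1)!}{(N-k)!}(1-u)^{N-k}=(k-1)!/u^k$, we have
\begin{equation}\label{eq:R}
R_1=\lambda+\frac{(1-u)^2}{u},\qquad R_2=\frac2{u^2}-2,\qquad R_k=\frac{k!}{u^k}\quad(k\ge3).
\end{equation}

\begin{lemma}\label{lem:dual}
Let $U_k,M_k$ $(k\ge1)$ be nonnegative continuous functions on $[p,1]$ with
\begin{equation}\label{eq:dp}
M_k=U_k+\frac1k(R_k-U_k)_+,\qquad U_k(u)=\int_u^1M_{k+1}(y)\,dy .
\end{equation}
Then every strategy satisfies $\sum_{N\ge0}\mu_NP_N\le\int_p^1\max\{U_1,R_1,\beta\}\,du$.
\end{lemma}

\begin{proof}
Condition on the first $k$ arrival times being $u_1<\dots<u_{k-1}<u$. Consider the probability that the game has not ended before the $k$-th arrival, and the probability that this arrival is a record and is selected. Neither depends on $N\ge k$. Let $f_k(u)$ and $x_k(u)$, respectively, be their integrals over $u_1,\dots,u_{k-1}$. The $k$-th arrival is a record with probability $1/k$, independently of the past. Also, the game reaches arrival $k+1$ only if it reached arrival $k$ and did not end there. Therefore
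\[
0\le x_k\le\frac{f_k}k,\qquad f_{k+1}(u)\le\int_p^u(f_k-x_k),\qquad f_1\le 1.
\]
The first $k$ of $N$ arrival times have density $\frac{N!}{(N-k)!}q^{-N}(1-u)^{N-k}$. A record at arrival $k$ is the best candidate with probability $k/N$, whatever the earlier relative ranks are. Summing over $N$ gives $\sum_{N\ge1}\mu_NP_N=\sum_k\int R_kx_k$. Moreover, $1-f_1(u)$ is the probability of having quit before $u$ when no candidate has arrived, so $\mu_0P_0=\beta\int(1-f_1)$.

By \eqref{eq:dp} and Fubini's theorem,
\[
\int f_kM_k\ \ge\ \int R_kx_k+\int(f_k-x_k)U_k\ \ge\ \int R_kx_k+\int f_{k+1}M_{k+1}.
\]
Telescoping gives $\sum_k\int R_kx_k\le\int f_1M_1$. The total is thus at most $\int[f_1M_1+(1-f_1)\beta]$, and $M_1=\max\{U_1,R_1\}$.
\end{proof}

\subsection{Solving the Dynamic Program}

\begin{lemma}\label{lem:solve}
The system \eqref{eq:dp} has a nonnegative continuous solution in which $U_1-R_1$ is nonincreasing and
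\[
U_1(u)=\frac1{eu^2}-\kappa\qquad(p\le u\le1/e)
\]
for a constant $\kappa\in(0.598,0.63)$. The function $U_1$ does not depend on $\lambda$ or $\beta$.
\end{lemma}

\begin{proof}
Let $C(u)=1/e$ for $u\le1/e$, and $C(u)=u\ln(1/u)$ for $u\ge1/e$. Then $C(1)=0$ and $-uC'=(u-C)_+$. For $k\ge2$, set $U_k=k!\,C/u^{k+1}$ and define $M_k$ by \eqref{eq:dp}. By \eqref{eq:R}, for $k\ge2$,
\[
-U_k'=\frac{k!}{u^{k+2}}\bigl[(k+1)C+(u-C)_+\bigr]=M_{k+1},
\]
as required. It remains to set $U_1(u)=\int_u^1M_2$, where
\[
M_2=\frac{2C}{u^3}+\Bigl(\frac{u-C}{u^3}-1\Bigr)_+ .
\]
The second term vanishes for $u\le1/e$, and equals $(1+\ln u-u^2)_+/u^2$ for $u\ge1/e$. The concave function $1+\ln u-u^2$ is zero at $1$, negative at $0.4507$, and positive at $0.46$. So it is positive exactly on an interval $(b,1)$ with $0.4507<b<0.46$ and $1+\ln b=b^2$. For $u\le1/e$ we obtain
\begin{align*}
U_1(u)&=\int_u^{1/e}\frac{2\,dy}{ey^3}+\int_{1/e}^1\frac{2\ln(1/y)}{y^2}\,dy+\int_b^1\frac{1+\ln y-y^2}{y^2}\,dy\\
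&=\Bigl(\frac1{eu^2}-e\Bigr)+2+\Bigl(\frac1b+2b-3\Bigr).
\end{align*}
Thus $\kappa=e+1-1/b-2b$. This expression increases with $b$ on $[0.4507,0.46]$, and its values at the endpoints lie in $(0.598,0.63)$.

Finally, $(U_1-R_1)'\le-2C/u^3+1/u^2-1$. For $u\le1/e$, this is negative because $2C>u$. For $u\ge1/e$, it equals $(\ln u^2+1-u^2)/u^2\le0$.
\end{proof}

\subsection{Analytic Upper Bound Argument}

\begin{theorem}\label{thm:upper}
We have $\rho_B\le0.36309+O(1/B)$. In particular, no algorithm for the knapsack secretary problem is $0.3631$-competitive.
\end{theorem}

\begin{proof}
Let $a=0.34$ and $s=0.67$. Choose $\lambda$ so that $R_1(a)=U_1(a)$, that is,
\[
\lambda=\frac1{ea^2}-\kappa-\frac{(1-a)^2}a>1,
\]
and let $\beta=R_1(s)>0$. Both $R_1$ and $U_1-R_1$ are nonincreasing. Hence $\max\{U_1,R_1,\beta\}$ equals $U_1$ on $[p,a]$, equals $R_1$ on $[a,s]$, and equals $\beta$ on $[s,1]$. Since $s-a=1-s=0.33$, Lemmas~\ref{lem:dual} and~\ref{lem:solve} show that every strategy satisfies
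\begin{align*}
\sum_N\mu_NP_N&\le\frac1e\Bigl(\frac1p-\frac1a\Bigr)-\kappa(a-p)+\ln\frac sa-2(s-a)+\frac{s^2-a^2}2+0.33(\lambda+\beta)\\
&\le2.964676-0.148956+0.678333-0.66+0.16665+0.33(\lambda+\beta)\\
&<3.00071+0.33(\lambda+\beta).
\end{align*}
The total weight is $\sum_N\mu_N=\frac{1000}{121}+\frac{10}{11}(\lambda+\beta)$. We have $3.00071\cdot\frac{121}{1000}<0.36309$ and $0.33\cdot\frac{11}{10}=0.363$. Therefore
\[
\sum_N\mu_NP_N<0.36309\sum_N\mu_N .
\]
Apply this to the strategy from Lemma~\ref{lem:reduction}. The theorem follows because $\sum_N\mu_N(N^2+2)$ is finite and does not depend on $B$.
\end{proof}

\section{A nearly optimal algorithm for the $1$-$B$ knapsack secretary problem}

Let $c\in(0.2846,0.2847)$ solve $2c\ln(1/c)=1-c$. The algorithm adds $3B$ dummy small items of value $0$, with independent uniform arrival times, and treats them as real items. Ties in value are broken by independent random labels, which we regard as fixed.

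\paragraph{The algorithm.}
For a time $t\ge c$ and a set $S$ of items, let $r=\lceil6tB/5\rceil$. Let $L$ and $A$ be the values of the best large item and the best small item in $S$, or $0$ if there is no such item. Define
\[
\Phi=\frac{1-t}t\cdot\bigl(\text{total value of the best $r$ small items in $S$}\bigr),
\]
where all small items of $S$ are counted if there are fewer than $r$. This is an estimate of the small value still to come. Put
\[
\theta=\begin{cases}1&\text{if }L\le A+\Phi,\\ \Phi/(L-A)&\text{otherwise.}\end{cases}
\]
The \emph{leader} of $(t,S)$ is the best small item of $S$ with probability $\theta$, and the best large item of $S$ otherwise. If the chosen type is absent from $S$, there is no leader.

\begin{enumerate}
\item Reject all items that arrive before time $c$.
\item When an item arrives at time $t\ge c$ and the knapsack is empty, let $S$ be the set of items seen so far, including this one. Draw the leader of $(t,S)$ with fresh randomness. Accept the new item if it is the leader.
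\item If the accepted item is large, stop. If it is small, fix the $r$-th best small item of this set $S$ as a threshold, and accept every later small item that outranks the threshold and fits. If there is no $r$-th best small item, stop.
\end{enumerate}

\subsection{Analysis of the first acceptance}

Write $\avg f=\frac c{1-c}\int_c^1f(t)\,t^{-2}\,dt$. This is an average with respect to a probability measure. The choice of $c$ gives $\avg t=1/2$, and direct integration gives
\begin{equation}\label{eq:moments}
\avg{t^2}=\avg{(1-t)^2}=c,\qquad \avg{t^3}=\frac{c(1+c)}2,\qquad \avg{t^{-j}}=\frac{1+c+\dots+c^j}{(j+1)c^j}\quad(j\ge1).
\end{equation}
Inside $\avg\cdot$, expectations refer to a random set $S$ that contains each item independently with probability $t$. Let $g_t(S)$ be the expected total value obtained if exactly the items of $S$ have arrived by time $t$, the leader of $(t,S)$ is drawn and put into the empty knapsack, and Step~3 is run. A draw with no leader contributes $0$.

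\begin{lemma}\label{lem:entry}
$\E[v(\ALG)]\ge(1-c)\avg{\E\,g_t(S)}$.
\end{lemma}

\begin{proof}
Let $\pi_t(i,S)$ be the probability that $i$ is the leader of $(t,S)$. For $t\ge c$, let $z(t,S)$ be the probability that nothing is accepted before $t$, given that $S$ is the set of items arriving before $t$. We show by induction on $k=|S|$ that $z(t,S)\ge c/t$. This is clear for $k=0$. For $k\ge1$, condition on the last item $i$ of $S$ and its arrival time $u$. Since $\sum_i\pi_u(i,S)\le1$,
\begin{align*}
z(t,S)&=\Bigl(\frac ct\Bigr)^k+\int_c^t\frac{u^{k-1}}{t^k}\sum_{i\in S}\bigl(1-\pi_u(i,S)\bigr)\,z(u,S\setminus\{i\})\,du\\
&\ge\Bigl(\frac ct\Bigr)^k+\int_c^t\frac{(k-1)\,c\,u^{k-2}}{t^k}\,du=\frac ct .
\end{align*}
Now condition on item $i$ arriving at time $t$. The set of arrivals up to and including $i$ equals a given $S\ni i$ with probability $t^{|S|-1}(1-t)^{n'-|S|}$, where $n'$ counts all items, including dummies. This is $1/t$ times the probability of $S$ under independent sampling. Given $S$, item $i$ is the first accepted item with probability at least $(c/t)\,\pi_t(i,S)$, and the value then collected does not depend on the order of the earlier arrivals. Summing over $i$ and $S$ and integrating gives $\E[v(\ALG)]\ge\int_c^1(c/t^2)\,\E\,g_t(S)\,dt$.
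\end{proof}

\subsection{Analysis of the choice of leader}

Number the small items by rank, so that their values satisfy $w_1\ge w_2\ge\cdots$. Let $X=w_1+\dots+w_B$, and let $v^*$ be the largest value of a large item, or $0$ if there is none. Then $v(\OPT)=\max\{X,v^*\}$.

Let $\mathcal G$ be the event that $S$ contains fewer than $r$ of the best $B$ small items and at least $r$ of the best $B+r-1$. The first of these counts has mean $tB\le r-cB/5$. The second has mean $t(B+r-1)\ge r+cB/8-2$. By Hoeffding's inequality,
\[
\epsilon_B:=B\sup_{t\in[c,1]}\Pr[\text{not }\mathcal G]\longrightarrow0\qquad(B\to\infty),
\]
and $\epsilon_B$ does not depend on the instance. On $\mathcal G$, the threshold has rank greater than $B$, and at most $B-1$ items outside $S$ outrank it. All of these fit. So, after a small leader is accepted, Step~3 collects at least
\[
F=\mathbf 1_{\mathcal G}\sum_{j\le B,\ j\notin S}w_j .
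\]
For $F,\Phi\ge0$, define
\begin{equation}\label{eq:phi}
\varphi(F,\Phi)=\inf_{0<\xi\le1}\Bigl\{\xi F+\Bigl(\frac1\xi-1\Bigr)\Phi\Bigr\}=F-\bigl(\sqrt F-\sqrt\Phi\bigr)_+^2,
\end{equation}
and let $H=A+\varphi(F,\Phi)$. The first expression in \eqref{eq:phi} shows that $\varphi$ is nonnegative, nondecreasing, positively homogeneous, and superadditive.

\begin{lemma}\label{lem:leader}
For every $t\in[c,1]$,
\[
\E\,g_t(S)\ge\E H\qquad\text{and}\qquad \E\,g_t(S)\ge tv^*+(1-t)\,\E H-t\,\E\Phi .
\]
\end{lemma}

\begin{proof}
If $S$ has no small item, then $A=F=0$. So in all cases
\[
g_t(S)\ge\theta(A+F)+(1-\theta)L=A+\theta F+(1-\theta)(L-A).
\]
If $0<\theta<1$, then $L-A=\Phi/\theta$, and $g_t(S)\ge H$ by taking $\xi=\theta$ in \eqref{eq:phi}. If $\theta=1$, take $\xi=1$. If $\theta=0$, then $\Phi=0$ and $H=A<L$. Thus $g_t(S)\ge H$ always, which gives the first inequality.

We also have $g_t(S)\ge L-\theta(L-A)\ge L-\Phi$. Use this bound when the best large item is in $S$, and the bound $g_t(S)\ge H$ otherwise. The former event has probability $t$ and is independent of $(H,\Phi)$, which depends only on small items. This gives the second inequality. If there is no large item, it follows from the first.
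\end{proof}

The next lemma bounds the loss when $m$ small items have value $1$ and the others have value $0$.

\begin{lemma}\label{lem:binomial}
For $m\ge2$ and $J\sim\operatorname{Bin}(m,t)$, let
\[
T_m(t)=(1-t)^m+\E\Bigl[\Bigl(\sqrt{m-J}-\sqrt{(1-t)J/t}\Bigr)_+^2\Bigr].
\]
Then $\avg{T_2}<0.888$, and $\avg{T_m}<0.98$ for all $m\ge3$.
\end{lemma}

\begin{proof}
The square is nonzero only if $J<mt$. In that case, put $y=1-J/(mt)\in(0,1]$, $\alpha=m-J$, and $\gamma=(1-t)J/t$. Then $\alpha-\gamma=my$, and
\[
(\sqrt\alpha+\sqrt\gamma)^2\ge\alpha+3\gamma\ge m(1-t)(4-3y).
\]
Since $(4-3y)(1+y)^2=4+y(1-y)(5+3y)\ge4$, we get
\[
(\sqrt\alpha-\sqrt\gamma)_+^2\le\frac m{4(1-t)}\,y^2(1+y)^2 .
\]
This also holds for $J\ge mt$, where the left side is zero. At $J=0$ the right side is $m/(1-t)$, whereas the total contribution of $J=0$ to $T_m$ is $(m+1)(1-t)^m$.

The second, third, and fourth central moments of $J$ are $\sigma^2=mt(1-t)$, $\sigma^2(1-2t)$, and $3\sigma^4+\sigma^2(1-6t+6t^2)$. Taking expectations and correcting the term $J=0$ yields
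\[
T_m(t)\le\frac1{4t}\Bigl(1+\frac{1+t}{mt}+\frac{1-6t+6t^2}{m^2t^2}\Bigr)+(1-t)^{m-1}\bigl(1-(m+1)t\bigr).
\]
By \eqref{eq:moments}, the average of the first term is at most
\[
0.565+\frac{1.97}m-\frac{1.27}{m^2}.
\]
For $m\ge4$, this is less than $0.98$, and the second term is nonpositive because $t>1/4$. For $m=3$, it is less than $1.081$, and the second term has average $-2+7c-2c^2<-0.169$.

For $m=2$, the outcome $J=0$ contributes $3(1-t)^2$. The outcome $J=1$ contributes only when $t>1/2$. In that case $(\sqrt\alpha+\sqrt\gamma)^2\ge\alpha+\gamma=1/t$, so its contribution is at most
\[
2t(1-t)\cdot t\Bigl(2-\frac1t\Bigr)^2=2(1-t)(2t-1)^2\le2t^2(1-t)(2t-1).
\]
Hence
\[
\avg{T_2}\le3c+\frac c{1-c}\int_{1/2}^12(1-t)(2t-1)\,dt=3c+\frac c{12(1-c)}<0.888 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:concave}
There is an absolute constant $B_0$ such that, for all $B\ge B_0$ and all small values,
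\[
\avg{\E H}\ge\frac X2\qquad\text{and}\qquad\avg{(1-t)\,\E H-t\,\E\Phi}\ge0 .
\]
\end{lemma}

\begin{proof}
Fix the ranking of the small items and the set $S$. The event $\mathcal G$ depends only on ranks, so $A$, $F$, $\Phi$, and $X$ are linear in the nonincreasing vector $w$. Hence $H$ is superadditive and positively homogeneous in $w$. Every such $w$ is a nonnegative combination of the vectors $(1,\dots,1,0,\dots,0)$. It therefore suffices to prove both inequalities for the vector with $m$ ones, for each $m\ge1$.

\emph{Case 1: $m=1$.} Here $\E H\ge\E A=t$ and $\E\Phi=1-t$. The first inequality follows from $\avg t=1/2$, and the second holds for each $t$.

\emph{Case 2: $2\le m\le B$.} Let $J$ be the number of the best $m$ small items that lie in $S$. On $\mathcal G$ we have $J<r$, so
\[
H=\mathbf 1_{J\ge1}+\varphi\bigl(m-J,\,(1-t)J/t\bigr).
\]
The right side is never more than $m\le B$, and $H\ge0$ outside $\mathcal G$. By \eqref{eq:phi},
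\begin{equation}\label{eq:H}
\E H\ge(1-t)m+1-T_m(t)-\epsilon_B .
\end{equation}
Lemma~\ref{lem:binomial} gives $\avg{\E H}\ge m/2+0.02-\epsilon_B$. Next, we have $\E\Phi\le(1-t)m$ and $\avg{(1-t)(1-2t)}=2c-1/2$. Since $1-t\le1-c$ and $T_m\ge0$,
\[
\avg{(1-t)\,\E H-t\,\E\Phi}\ge\Bigl(2c-\frac12\Bigr)m+\frac12-(1-c)\avg{T_m}-\epsilon_B .
\]
For $m=2$, the right side is at least $0.6384-0.7154\cdot0.888-\epsilon_B$. For $m\ge3$, it is at least $0.7076-0.7154\cdot0.98-\epsilon_B$. Both inequalities therefore hold once $\epsilon_B\le0.003$.

\emph{Case 3: $m>B$.} Here $X=B$, and $H$ is at least as large as it is for $m=B$. This gives the first inequality. By \eqref{eq:H}, it also gives $\avg{(1-t)\,\E H}\ge cB-1$. Moreover, $t\Phi\le(1-t)r$, so $\avg{t\,\E\Phi}\le\frac65(\frac12-c)B+\frac12$. The difference is at least
\[
\frac{11c-3}5\,B-\frac32>0.026B-\frac32,
\]
which is positive for large $B$.
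\end{proof}

\begin{theorem}\label{thm:alg}
For every $B\ge B_0$ and every number of items, the algorithm is $\frac{1-c}2$-competitive for the $1$-$B$ knapsack secretary problem, where $\frac{1-c}2>0.3576$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:leader} and~\ref{lem:concave}, $\avg{\E\,g_t(S)}$ is at least $X/2$ and at least $\avg tv^*=v^*/2$. Lemma~\ref{lem:entry} then gives $\E[v(\ALG)]\ge\frac{1-c}2\max\{X,v^*\}$.
\end{proof}

\section{Conclusion and Future Directions}

Theorems~\ref{thm:upper} and~\ref{thm:alg} show that $0.3576<\rho_B<0.3631$ for all large $B$. Thus access to the values recovers almost all of the difference between the ordinal ratio $1/(e+1)$ and $1/e$.

The first open problem is the exact constant. We do not claim that our prior is least favorable. We also do not know whether $\rho_B$ converges to the value of the stopping game. The best response to our prior counts the large items that are worth more than the small optimum, and an algorithm for general values must estimate that optimum from a sample. Our algorithm does not use this count.

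A second problem is to extend Theorem~\ref{thm:alg} to $3\le B<B_0$, which calls for a sharper last phase. Finally, for arbitrary sizes the optimal ratio is now known to lie between $0.178$ and $0.3631$. By Theorem~\ref{thm:alg}, an impossibility result below $0.3576$ would need instances other than $1$-$B$ instances with large $B$.

\end{document}
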